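\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[On surfaces whose universal cover is the bidisk]
{On surfaces whose universal cover is the bidisk: a proof by one scalar equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Catanese and Franciosi characterized the compact complex surfaces
uniformized by $\HH\times\HH$, and the quadric $\PP^1\times\PP^1$,
by means of semi special tensors.

We give a short proof of their theorem. For the bidisk it rests on the
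equation $\Delta u=ae^u-b$, which we solve by monotone iteration, and on
one integration by parts. This single argument both excludes degenerate
tensors and constructs the Poincar\'e metrics of the two factors. It
replaces the theorems of Bogomolov, Beauville and Aubin--Yau.

We also shorten the proof of the companion result in dimension $3$.
\end{abstract}

\maketitle

\section{Introduction}

One classical way to uniformize a compact curve of genus at least $2$ is to
multiply a Hermitian metric by $e^u$ and to require that the curvature
become $-1$. This leads to an equation of the form
\begin{equation}\label{KW}
\Delta u=ae^u-b,
\end{equation}
and a solution identifies the universal cover with the upper half-plane
$\HH$. In higher dimension the role of \eqref{KW} is usually taken over by
the much harder Monge--Amp\`ere equation. The aim of this note is to show
that, for the bidisk, \eqref{KW} is still enough.

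The following notions come from \cite{CF}.

\begin{df}
On a compact complex manifold $X$ of dimension $n$, a {\bf semi special
tensor} is a nonzero element $\omega$ of
$$V_\eta:=H^0(X,S^n\Omega^1_X(-K_X)\otimes\eta),$$
for some line bundle $\eta$ with $\eta^{\otimes2}\cong\hol_X$.
It is {\bf of unique type} if $\dim V_\eta=1$, and {\bf special} if $\eta$
is trivial. A special tensor of unique type is called a {\bf unique special
tensor}.
\end{df}

The main theorem of Catanese and Franciosi \cite[Theorem 1.6]{CF} reads as
follows.

\begin{teo}\label{main}
Let $X$ be a compact complex surface.

{\rm (A)} The universal cover of $X$ is $\HH\times\HH$, that is,
$X\cong(\HH\times\HH)/\Gamma$ for a discrete cocompact group $\Gamma$ of
automorphisms acting freely, if and only if
\begin{enumerate}
\item[(1*)] $X$ has a semi special tensor of unique type;
\item[(2)] $K_X^2>0$;
\item[(3)] $P_2(X)\geq1$.
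\end{enumerate}
The equivalence still holds if the words ``of unique type'' are omitted,
or if {\rm (3)} is replaced by $P_2(X)\geq2$.

{\rm (B)} $X\cong\PP^1\times\PP^1$ if and only if $X$ has a unique special
tensor, $K_X^2=8$, $P_2(X)=0$ and $h^0(\Omega^1_X(-K_X))=6$.
\end{teo}

The difficulty lies in (A). As in \cite{CF}, the starting point is that the
determinant of $\omega$ is a constant. In \cite{CF} one passes to the minimal
model, which is of general type by the classification of surfaces. A
vanishing determinant is then excluded by the
Bogomolov--Castelnuovo--de Franchis theorem \cite{Bog}. A nonzero determinant
splits $\Omega^1_X$, and one invokes Beauville's theorem
\cite[Theorem C]{Bea}. In the case at hand, Beauville shows that $K_X$ is
ample and then applies the theorem of Aubin and Yau \cite{Au,Yau}, the
Bochner principle and the de Rham decomposition.

There are other ways to go from a splitting of $\Omega^1_X$ to the universal
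cover. Simpson \cite[Corollary 9.7]{Sim} uses his existence theorem for
Hermitian--Yang--Mills metrics on Higgs bundles. Brunella, Pereira and Touzet
\cite{BPT} use the theory of foliations, and the recent preprint \cite{OAI}
treats two integrable summands of any rank. Touzet \cite{Tou} constructs
transverse metrics of constant curvature for foliations with pseudoeffective
conormal bundle, using the Zariski decomposition and a fixed point theorem in
a space of currents. The later results on semi special tensors in
\cite{CDS,GP} rely on K\"ahler--Einstein metrics and holonomy.

Our proof of Theorem \ref{main} uses none of these results, and for (A) it
needs neither minimal models nor the classification. Both cases are settled
by Proposition \ref{key}: {\em if a line bundle $M$ of positive degree maps
nontrivially to the degenerate forms in $S^2\Omega^1_X$, then $M^2\leq0$, and
in case of equality the solution of \eqref{KW} gives a hyperbolic metric in
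one direction.} If $\det\omega=0$, this contradicts $K_X^2>0$. If
$\det\omega\neq0$, each summand of $\Omega^1_X$ gives a case of equality, and
the two resulting metrics add up to the metric of the bidisk.

The ingredients have well known sources. Equation \eqref{KW} was studied by
Kazdan and Warner \cite{KW}, whose method of barriers we follow, and Bradlow
\cite{Br} applied it to vortices on K\"ahler manifolds. The integration by
parts is that of Demailly \cite{Dem}, also used in \cite{BPT,Tou}. The
closest earlier work is \cite{Sim}, together with Hitchin's treatment of
curves \cite{Hit}. Indeed, for $M=2L$ with $L\subset\Omega^1_X$, our equation
is the Hermitian--Yang--Mills equation of the Higgs bundle $L\oplus\hol_X$,
and Proposition \ref{key} is its Bogomolov inequality with the case of
equality (cf.\ \cite{La} for the use of Higgs bundles to bound line
subsheaves of $\Omega^1_X$). Our contribution is to observe that this scalar
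case has a short direct proof, and that, once stated for quadratic forms, it
yields all of (A).

For (B) we keep the reduction to Hirzebruch surfaces made in \cite{CF}, which
uses the classification. An observation on lines in the plane then replaces
the analysis of their special tensors.

In the last section we turn to \cite[Theorem 1.9]{CF}.

\begin{teo}\label{three}
A compact complex manifold $X$ of dimension $n\leq3$ has universal cover
$\HH^n$ if and only if $K_X$ is ample and $X$ has a semi special tensor.
\end{teo}

For $n=3$ we do use the K\"ahler--Einstein metric. However, a remark on
$SU(2)$ makes it unnecessary to list the plane cubics, or to appeal to the
theorems of Berger--Simons, Bogomolov and Kor\'anyi--V\'agi which enter
\cite{CF,CDS}.

\section{Preliminaries}

\subsection{Notation and standard facts.}
All manifolds are connected. We write $P_2(X)=h^0(X,2K_X)$ and
$\chi(X)=\chi(\hol_X)$. Line bundles are often written additively, and $M^2$
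always denotes a self-intersection number. If $\kappa$ is a K\"ahler form on
a compact surface $X$, we set
$$M\cdot\kappa:=\int_Xc_1(M)\wedge\kappa,\qquad
(\Delta u)\,\kappa^2:=\ddb u\wedge\kappa .$$
Thus $\Delta$ is a positive constant multiple of the Laplace operator
$\operatorname{div}\operatorname{grad}$.

Besides linear elliptic theory and the formulae of Riemann--Roch and Noether,
we use the following two facts (see \cite[Chapter IV]{BHPV}).
\begin{itemize}
\item {\em Kodaira's criterion:} a compact complex surface carrying a line
bundle $M$ with $M^2>0$ is projective.
\item {\em The Hodge index theorem:} on a compact K\"ahler surface, a nonzero
real $(1,1)$-class $D$ with $D\cdot\kappa=0$ has $D^2<0$.
\end{itemize}

\begin{oss}\label{cover}
The bundle $\eta$ becomes trivial on a connected \'etale cover of degree at
most $2$, so a semi special tensor pulls back to a special tensor there.
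\end{oss}

\subsection{Necessary conditions.}

\begin{prop}\label{nec}
If a compact complex manifold $X$ has universal cover $\HH^n$, then $K_X$ is
ample and $X$ has a semi special tensor. If $n=2$, then moreover
$P_2(X)\geq2$.
\end{prop}

\begin{proof}
It is classical that $\Aut(\HH^n)=\Aut(\HH)^n\rtimes\mathfrak S_n$. Hence, as
noted in \cite{CF}, an automorphism multiplies
$$\frac{dz_1\cdots dz_n}{dz_1\wedge\dots\wedge dz_n}$$
by the sign of its permutation. This tensor therefore descends to a semi
special tensor on $X$, with $\eta$ given by the sign character. The product
of the Poincar\'e metrics descends too. Its Ricci curvature is negative, so
$K_X$ is ample.

For $n=2$ the Chern forms of this metric are locally $x_1+x_2$ and
$x_1\wedge x_2$, where $x_j$ is pulled back from the $j$-th factor. Thus
$K_X^2=2c_2(X)$, and Noether's formula gives $\chi(X)=K_X^2/8>0$. Since
$h^2(2K_X)=h^0(-K_X)=0$, Riemann--Roch gives $P_2(X)\geq K_X^2+\chi(X)\geq2$.
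\end{proof}

\subsection{The scalar equation.}
The next lemma, a standard application of the method of \cite{KW}, contains
all the nonlinear analysis needed for Theorem \ref{main}.

\begin{lem}\label{pde}
Let $a,b$ be real Lipschitz functions on a compact K\"ahler surface
$(X,\kappa)$, with $a\geq0$, $a\not\equiv0$ and $\int_Xb\,\kappa^2>0$. Then
\eqref{KW} has a solution of class $C^2$, which is smooth if $a$ and $b$ are.
\end{lem}

\begin{proof}
Choose $t>0$ such that $ta-b$ has mean zero, and solve the linear equation
$\Delta v=ta-b$. Adding constants to $v$, we get functions $u_-$ and $u_+$
with $e^{u_-}\leq t\leq e^{u_+}$. Fix $\lambda>\max(ae^{u_+})$ and put
$$F(u):=\lambda u-ae^u+b,\qquad G(u):=(\lambda-\Delta)^{-1}F(u).$$
By the choice of $\lambda$ and the maximum principle, $G$ preserves
inequalities between functions $\leq u_+$. From
$$(\lambda-\Delta)u_\pm-F(u_\pm)=a(e^{u_\pm}-t)$$
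we get $G(u_+)\leq u_+$ and $G(u_-)\geq u_-$. So the iterates
$u_k:=G^k(u_+)$ decrease and stay above $u_-$.

The functions $F(u_k)$ are then uniformly bounded. The linear $L^p$ estimates
bound the $u_k$ in $C^1$, and the Schauder estimates next bound them in
$C^{2,1/2}$. Hence they converge in $C^2$ to a fixed point of $G$, which
solves \eqref{KW}. The last assertion is elliptic regularity.
\end{proof}

\section{Surfaces whose universal cover is the bidisk or the quadric}

Let $X$ be a compact complex surface and $M$ a line bundle on $X$. We call a
nonzero homomorphism $q\colon M\to S^2\Omega^1_X$ {\bf degenerate} if all its
values are quadratic forms of rank at most $1$. For a local frame $s$ of $M$
we can then write, near any point $x$,
$$q(s)=f\alpha^2,$$
with $f$ a holomorphic function and $\alpha$ a holomorphic $1$-form. Indeed,
such an expression exists over the fraction field of the factorial ring
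$\hol_{X,x}$, and if the two coefficients of $\alpha$ are chosen holomorphic
and coprime, then $f$ has no denominator.

To a Hermitian metric of class $C^2$ on $M$, written locally as
$|s|=e^{-\varphi}$, we attach the real $(1,1)$-forms
$$\theta:=\ddb\varphi,\qquad \rho:=e^{\varphi}|f|\;i\alpha\wedge\bar\alpha .$$
Both are globally defined. The first represents $\pi c_1(M)$. The second
equals $i\xi\wedge\bar\xi$ at each point, where $\xi^2$ is the image under
$q$ of a unit vector. In particular $\rho$ is semipositive and not
identically zero, and $\rho\wedge\rho=0$. Its coefficients are Lipschitz.

\begin{lem}\label{parts}
For every such metric, $\int_X\theta\wedge\rho\leq0$.
\end{lem}

\begin{proof}
For a local real function $\psi$ of class $C^2$, put
$\rho_\psi:=e^\psi i\alpha\wedge\bar\alpha$ and
$\beta:=d\alpha+\partial\psi\wedge\alpha$. Then
$\bar\partial\rho_\psi=-ie^\psi\alpha\wedge\bar\beta$, and so
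$$\ddb\rho_\psi=e^\psi\beta\wedge\bar\beta+\ddb\psi\wedge\rho_\psi
\;\geq\;\ddb\psi\wedge\rho_\psi ,$$
because $\beta$ has type $(2,0)$.

Take $\psi=\varphi+\frac12\log(|f|^2+\varepsilon)$ with $\varepsilon>0$. Then
$\ddb\psi\geq\theta$, and $\rho_\psi\to\rho$ locally uniformly as
$\varepsilon\to0$. We multiply by a smooth function $h\geq0$ with compact
support in the chart, integrate by parts and let $\varepsilon\to0$. This
gives
$$\int_X\ddb h\wedge\rho\;\geq\;\int_Xh\,\theta\wedge\rho .$$
Now sum over a partition of unity: the left hand sides add up to zero.
\end{proof}

\begin{prop}\label{key}
Let $(X,\kappa)$ be a compact K\"ahler surface and let
$q\colon M\to S^2\Omega^1_X$ be degenerate, with $M\cdot\kappa>0$. Then
$M^2\leq0$.

If $M^2=0$, then $M$ has a metric for which $\theta=\rho$. This metric is
smooth if $q$ vanishes nowhere.
\end{prop}

\begin{proof}
Start with a smooth metric, with forms $\theta_0$ and $\rho_0$, and write
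$\rho_0\wedge\kappa=a\kappa^2$, $\theta_0\wedge\kappa=b\kappa^2$. The
functions $a,b$ satisfy the hypotheses of Lemma \ref{pde}, and are smooth if
$q$ vanishes nowhere. Let $u$ solve \eqref{KW}, and replace $\varphi$ by
$\varphi+u$. The new forms are $\theta=\theta_0+\ddb u$ and $\rho=e^u\rho_0$,
so \eqref{KW} says exactly that
$$\gamma\wedge\kappa=0,\qquad\text{where }\gamma:=\theta-\rho .$$
At each point the eigenvalues of $\gamma$ with respect to $\kappa$ are
therefore $\mu$ and $-\mu$ for some real $\mu$, and
$\gamma\wedge\gamma=-\mu^2\kappa^2$. Using $\rho\wedge\rho=0$ and Lemma
\ref{parts}, we find
$$\pi^2M^2=\int_X\theta\wedge\theta
=\int_X\gamma\wedge\gamma+2\int_X\theta\wedge\rho
\;\leq\;-\int_X\mu^2\kappa^2 .$$
(The first equality extends from smooth to $C^2$ metrics by approximation.)
Hence $M^2\leq0$, and equality forces $\gamma=0$.
\end{proof}

A semi special tensor on a surface can be written, after a local
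trivialization of $\eta$, as
$$\omega=\frac{A\,dz^2+2B\,dz\,dw+C\,dw^2}{dz\wedge dw}.$$
The expression $\det\omega:=AC-B^2$ does not depend on the coordinates. It
defines a section of $\eta^{\otimes2}\cong\hol_X$, that is, a constant. Thus
$\det$ is a quadratic form on the vector space $V_\eta$.

\begin{prop}\label{bidisk}
Let $(X,\kappa)$ be a compact K\"ahler surface with $K_X^2>0$ and
$K_X\cdot\kappa>0$, and let $\omega$ be a semi special tensor on $X$. Then
$\omega$ is of unique type, and the universal cover of $X$ is
$\HH\times\HH$.
\end{prop}

\begin{proof}
{\em Step 1: the determinant is not zero.}
Otherwise $\omega$ is a degenerate homomorphism
$K_X\otimes\eta^{-1}\to S^2\Omega^1_X$. As $\eta$ is torsion, Proposition
\ref{key} gives $K_X^2\leq0$, a contradiction. The same applies to every
nonzero element of $V_\eta$. Since a complex quadratic form in two or more
variables has a nontrivial zero, $\dim V_\eta=1$.

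\smallskip
{\em Step 2: the cotangent bundle splits.}
A finite \'etale cover preserves the hypotheses and the universal cover, so
by Remark \ref{cover} we may assume that $\omega$ is special. The wedge
product identifies $\Omega^1_X(-K_X)$ with $T_X$. It turns $\omega$ into an
endomorphism of $\Omega^1_X$, whose matrix in the basis $dz,dw$ is
\begin{equation}\label{endo}
\begin{pmatrix}-B&A\\-C&B\end{pmatrix}.
\end{equation}
Its eigenvalues are the two distinct constants $\pm\sqrt{-\det\omega}$. Hence
$\Omega^1_X=L_1\oplus L_2$ and $K_X=L_1+L_2$.

Each $L_j$ is locally the annihilator of a nowhere vanishing holomorphic
vector field, so it is generated by the differential of a first integral. We
may therefore use from now on coordinates $(z,w)$ in which $dz$ generates
$L_1$ and $dw$ generates $L_2$. Changes between such coordinates have locally
the form $z'=z'(z)$, $w'=w'(w)$.

\smallskip
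{\em Step 3: $L_j^2=0$ and $L_j\cdot\kappa>0$.}
The first assertion is a case of Bott's vanishing theorem (\cite{Bott}, cf.\
\cite[4.2]{Bea}), and can be checked directly. Take a smooth metric on $L_1$,
with $|dz|=e^{-\psi}$. A change of coordinates alters $\psi$ by a function of
$z$ alone, so $\psi_w\,dw$ is a global $1$-form. Thus $\pi c_1(L_1)$ is
represented by
$$\ddb\psi+i\,d(\psi_w\,dw)=-i\,d\psi_z\wedge dz,$$
a form whose square is zero. So $L_1^2=0$, and likewise $L_2^2=0$.

Now $2L_1\cdot L_2=K_X^2>0$, so the classes of $L_1$ and $L_2$ are linearly
independent. Put $d_j:=L_j\cdot\kappa$. Since $d_1+d_2=K_X\cdot\kappa>0$, the
class $D:=d_2L_1-d_1L_2$ is nonzero, and $D\cdot\kappa=0$. The Hodge index
theorem gives $0>D^2=-d_1d_2K_X^2$. Hence $d_1$ and $d_2$ have the same sign,
and both are positive.

\smallskip
{\em Step 4: the two Poincar\'e metrics.}
By Step 3, the case of equality in Proposition \ref{key} applies to the
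subbundle $M=2L_1\subset S^2\Omega^1_X$. In the frame $s=dz^2$, it gives a
smooth metric with
$$\ddb\varphi=e^\varphi\,i\,dz\wedge d\bar z .$$
The left hand side is closed, so $\varphi$ is locally independent of $w$. The
equation becomes $\varphi_{z\bar z}=e^\varphi$, which says that
$g_1:=2e^\varphi|dz|^2$ has curvature $-1$ as a metric in the variable $z$.
The tensor $g_1$ is globally defined, since $\rho$ is. In the same way $L_2$
gives a global tensor $g_2$, which is locally a metric of curvature $-1$ in
the variable $w$.

A conformal metric of curvature $-1$ is locally the Poincar\'e metric. So
$(X,g_1+g_2)$ has an atlas of holomorphic isometries onto open subsets of
$\HH\times\HH$, with transition maps in $\Aut(\HH)\times\Aut(\HH)$. Analytic
continuation of one chart yields a holomorphic local isometry from the
universal cover $\tilde X$ to $\HH\times\HH$. Since $X$ is compact,
$\tilde X$ is complete. The map is therefore a covering, hence an
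isomorphism.
\end{proof}

For the quadric we need one more observation.

\begin{lem}\label{F1}
The blow up $\F_1$ of $\PP^2$ at a point $p$ has no special tensor.
\end{lem}

\begin{proof}
Transposing \eqref{endo}, a special tensor gives a nonzero endomorphism
$\epsilon$ of the tangent bundle of $\PP^2\setminus\{p\}$, of trace zero. On
a line $\ell$ not containing $p$, it induces a map from the tangent bundle
$\hol_\ell(2)$ to the normal bundle $\hol_\ell(1)$, and this map must vanish.
So at any point $x\neq p$ all tangent directions, except possibly one, are
eigendirections of $\epsilon$. Thus $\epsilon_x$ is scalar, hence zero, a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(A) Assume that $X$ has a semi special tensor, that $K_X^2>0$ and that
$P_2(X)\geq1$. By Kodaira's criterion $X$ has a K\"ahler form $\kappa$. There
is an effective divisor in $|2K_X|$, and it is nonzero because $K_X^2>0$.
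Hence $K_X\cdot\kappa>0$, and the universal cover is $\HH\times\HH$ by
Proposition \ref{bidisk}.

Conversely, let the universal cover be $\HH\times\HH$. By Proposition
\ref{nec}, $K_X$ is ample (so $K_X^2>0$), $P_2(X)\geq2$, and there is a semi
special tensor. It is of unique type by Proposition \ref{bidisk}. This proves
(A) and its two variants.

\smallskip
(B) On $X=\PP^1\times\PP^1$ we have $K_X=\hol(-2,-2)$ and
\begin{gather*}
\Omega^1_X(-K_X)=\hol(0,2)\oplus\hol(2,0),\\
S^2\Omega^1_X(-K_X)=\hol(-2,2)\oplus\hol\oplus\hol(2,-2),
\end{gather*}
so the four conditions hold.

For the converse we use three textbook facts \cite[Chapters V--VII]{BHPV}. A
compact complex surface with $K_X^2>0$ is rational or of general type. A
surface of general type has $P_2(X)>0$. A rational surface with $K_X^2=8$ is
a Hirzebruch surface $\F_m=\PP(\hol_{\PP^1}\oplus\hol_{\PP^1}(m))$, $m\geq0$.
Our conditions thus give $X\cong\F_m$ and
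$h^0(T_X)=h^0(\Omega^1_X(-K_X))=6$.

Suppose that $m\geq1$. The vertical vector fields on $\F_m$ form the space
$H^0(\PP^1,\hol(m)\oplus\hol\oplus\hol(-m))$, of dimension $m+2$. All vector
fields of the base lift, because $\hol(m)$ is $SL(2,\C)$-equivariant. So
$h^0(T_X)=m+5$, whence $m=1$, which contradicts Lemma \ref{F1}. Therefore
$X\cong\F_0=\PP^1\times\PP^1$. \qed

\section{Threefolds whose universal cover is the polydisk}

It remains to prove Theorem \ref{three}. Its conditions are necessary by
Proposition \ref{nec}. They are sufficient for $n=1$ by the uniformization of
curves, and for $n=2$ by Proposition \ref{bidisk}. For $n=3$ we start, like
\cite{CF}, from the following results.

\begin{itemize}
\item If $K_X$ is ample, then $X$ has a K\"ahler metric $g$ with
$\operatorname{Ric}(g)=-g$ \cite{Au,Yau}.
\item For this metric, every holomorphic section of
$T_X^{\otimes p}\otimes(\Omega^1_X)^{\otimes p}$ is parallel \cite{Ko}.
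\item The holonomy group $H$ of a complete simply connected K\"ahler manifold
is compact and connected. An orthogonal decomposition of a tangent space into
$H$-invariant complex subspaces comes from a decomposition of the manifold as
a K\"ahler product, and $H$ is the product of the holonomy groups of the
factors \cite[Chapters IV and IX]{KN}.
\end{itemize}

\begin{proof}[Proof of sufficiency for $n=3$]
By Remark \ref{cover} we may assume that the tensor $\omega$ is special. It
is then parallel. So at a point $x$ of the universal cover $\tilde X$ we have
$\omega_x=P/\nu$, where $P$ is a nonzero cubic form on $T_x\cong\C^3$ and
$\nu$ is a complex volume form, and the holonomy group $H\subset U(3)$ fixes
$P/\nu$.

If $H$ is abelian, it is diagonalizable. Then $\tilde X$ is a product of
three complete simply connected curves of curvature $-1$, that is,
$\tilde X\cong\HH^3$.

Otherwise there is a nontrivial homomorphism $SU(2)\to H$, as for any
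nonabelian compact connected Lie group. Having no nontrivial characters,
$SU(2)$ fixes $\nu$, and hence fixes $P$. It has just two nontrivial
representations of dimension $3$, and we exclude both.

\smallskip
{\em (a) $SU(2)$ acts on $\C^3=\R^3\otimes\C$ through $SO(3)$.}
Every $v\in\R^3$ is sent to $-v$ by a rotation, so $P(v)=P(-v)=-P(v)$. Thus
$P$ vanishes on $\R^3$, and $P=0$, a contradiction.

\smallskip
{\em (b) $SU(2)$ acts on $\C^3=\C\oplus\C^2$, trivially on $\C$ and in the
standard way on $\C^2$.}
For fixed $t\in\C$, the polynomial $P(t,\cdot)$ is constant on spheres, hence
constant. So $P=ct^3$ with $c\neq0$. It follows that $H$ preserves the plane
$\{t=0\}$ and its orthogonal line, so that $\tilde X$ is the product of a
curve and a surface $S$. We conclude as in \cite[Section 4]{CDS}. The
holonomy group of $S$ fixes both $t$ and $t^3/\nu$, so it has determinant
$1$. Then $S$ is Ricci-flat, contradicting $\operatorname{Ric}(g)=-g$.
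\end{proof}

\end{document}
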